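# A short proof of the Goldys–Maslowski theorem on exponential ergodicity of semilinear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys and Maslowski proved that a class of semilinear stochastic evolution equations in Banach spaces is $V$-uniformly ergodic, with computable constants that are uniform in the drift. Their proof passes through the infinite-dimensional Ornstein–Uhlenbeck bridge and a formula for the transition density. We give a short, self-contained proof that uses neither. We steer the linear equation so that all starting points reach the same random endpoint, and apply Jensen's inequality to the minimum of two Girsanov weights. The proof gives closed formulas for the constants and removes one of the original hypotheses. We also give short proofs of their uniform ergodicity theorem and of their lower bound on the density.

## 1. The theorem

Let $H$ be a real separable Hilbert space. Let $E\ne\{0\}$ be a separable Banach space, continuously and densely embedded in $H$. We write $|\cdot|$ for the norm of $E$, and $|\cdot|_H$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$. Consider

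$$dX_t=(AX_t+F(X_t))\,dt+Q^{1/2}dW_t,\qquad X_0=x\in E. \tag{1}$$

Here $W$ is a cylindrical Wiener process on $H$, the operator $A$ generates a $C_0$-semigroup $(S_t)$ on $H$, and $Q=Q^*\ge0$ is bounded. Put

$$Z_t=\int_0^tS_{t-s}Q^{1/2}dW_s,\qquad Q_t=\int_0^tS_sQS_s^*\,ds .$$

Inverses of operators are understood as pseudo-inverses. Hypotheses 2.1–2.4 of Goldys and Maslowski [GM] are the following.

* **(H1)** For $t>0$, the operator $Q_t$ is of trace class and $\operatorname{im}S_t\subset\operatorname{im}Q_t^{1/2}$.
* **(H2)** $(S_t)$ restricts to a $C_0$-semigroup on $E$, with generator $\tilde A$, and $Z$ has continuous paths in $E$.
* **(H3)** $\int_0^1\|Q_t^{-1/2}S_tQ^{1/2}\|_{\rm HS}\,dt<\infty$.
* **(H4)** $F:E\to E$ is Lipschitz on bounded sets. For each $x$, equation (1) has a unique $E$-continuous mild solution $X^x$, and these solutions form a Markov process. Moreover $F=Q^{1/2}G$, where $G:E\to H$ is continuous and $|G(x)|_H\le K(1+|x|^m)$ for some $K,m>0$.

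Their condition (6.11) is that, for some $k_0,k_1>0$ and $\hat c\in\mathbb R$,

$$\mathbb E|X_t^x|\le k_0e^{-k_1t}|x|+\hat c\qquad(t\ge0,\ x\in E). \tag{B}$$

Taking $t=0$ shows that $k_0\ge1$ and $\hat c\ge0$.

Let $P_t(x,\cdot)$ be the law of $X^x_t$, and let $P_t$ and $P_t^*$ be the associated operators on functions and on measures. Write $\|\mu\|_{\rm var}=\sup_{|f|\le1}|\mu(f)|$ and $V(x)=1+|x|$. Let $\|\cdot\|_\infty$ be the norm of $C([0,1];E)$. Define

$$a=\sup_{|x|\le1}|Q_1^{-1/2}S_1x|_H,\qquad \sigma=(\mathbb E\|Z\|_\infty^2)^{1/2},\qquad \kappa=\sup_{t\le1}\|S_t\|_{E\to E}+\sigma a,$$

$$h(R)=a^2R^2+K^2\,\mathbb E\Big[\big(1+(\|Z\|_\infty+\kappa R)^m\big)^2\Big],\qquad \varepsilon(R)=\tfrac12e^{-2h(R)} .$$

The constant $a$ is finite by (H1) and the closed graph theorem. The expectations are finite by Fernique's theorem: a Gaussian vector in a separable Banach space has all moments.

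**Theorem 1.** *Assume (H1), (H2), (H4) and (B). Set*

$$b=\hat c+\tfrac12,\qquad T=\max\Big(1,\frac{\log 4k_0}{k_1}\Big),\qquad \varepsilon=\varepsilon(4b),\qquad \omega=\frac{\varepsilon}{5T},\qquad M=\frac{4k_0b}{\varepsilon}.$$

*Then there is a unique invariant probability measure $\mu^*$. For all $t\ge0$, all $x\in E$ and all probability measures $\nu$,*

$$\sup_{|f|\le V}|P_tf(x)-\mu^*(f)|\le MV(x)e^{-\omega t},\qquad \|P_t^*\nu-\mu^*\|_{\rm var}\le M\nu(V)e^{-\omega t}. \tag{2}$$

*In particular, $M$ and $\omega$ depend on $F$ only through $K,m,k_0,k_1,\hat c$.*

This is the main theorem of [GM] (Theorem 6.3), with new constants and without (H3). The whole proof is in Section 3. Section 4 proves the two companion theorems of [GM]. Section 5 recovers the particular constants printed in [GM] and shows that (H3) is a real restriction.

## 2. Previous work and what is new

The proof in [GM] has five stages.

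1. Construct the Ornstein–Uhlenbeck bridge in $E$, using measurable linear maps.
2. Decompose $W$ into a singular drift and a Wiener process independent of $Z_1$.
3. Derive a bridge formula for the transition density, by discretising a stochastic integral.
4. Bound the density from below and obtain a small set.
5. Apply the computable bounds of Meyn and Tweedie [MT].

The bridge theory was developed further in [GM08]. Stage 5 can now be replaced by the elementary proof of Harris' theorem due to Hairer and Mattingly [HM]. Stages 1–4 followed by [HM] form the simplest proof of the full theorem that I know of in the literature.

Harris' theorem needs only a pairwise overlap of transition probabilities [HMS], and Girsanov's theorem is a familiar way to obtain one. Debussche, Hu and Tessitore [DHT] use a Girsanov coupling to prove mixing uniformly in the drift, for bounded nonlinearities and invertible noise in a Hilbert space. Veretennikov [V] surveys finite-dimensional arguments; the Girsanov argument there starts from two-sided density bounds for a reference equation. Butkovsky, Kulik and Scheutzow [BKS] give a general control-and-coupling method for Wasserstein convergence.

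These results do not contain Theorem 1. Moreover, the usual Girsanov coupling pushes one nonlinear solution towards another, so its cost is evaluated along a nonlinear solution. For polynomially growing $G$, bounding that cost requires higher moments or a quantitative stopping argument, while (B) supplies only first moments.

**What is new.** We write all the measures $P_1(x,\cdot)$ as reweightings of the *same random variable* $Z_1$, with weights evaluated along *Gaussian* paths. The overlap then follows from an unconditional Jensen inequality. This replaces stages 1–4 by Steps 1–3 below. The proof involves no conditioning on the endpoint, no density estimate, no construction of coupled processes and no return times. It uses no estimate on the nonlinear solution other than (B).

The individual tools are classical.

* Steering by a null control is standard for the strong Feller property [DZ] and in coupling by change of measure [W].
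* Girsanov's theorem with truncation is used in [GM], as is Jensen's inequality, which is applied there under the law of the bridge.
* Inequality (5) is a variant of the Bretagnolle–Huber inequality [BH].
* Step 4 is the argument of [HM]. It is included so that no ergodic theorem has to be quoted.

## 3. Proof of Theorem 1

Let $\mathcal H=L^2(0,1;H)$, with norm $\|\cdot\|_2$. For progressively measurable $v$ write $W(v)=\int_0^1\langle v_t,dW_t\rangle$.

We use Girsanov's theorem in the following form [DZ, Chapter 10]. If $\|v\|_2$ is bounded by a constant, then $\exp(W(v)-\frac12\|v\|_2^2)\,\mathbb P$ is a probability measure, and under it $W_t-\int_0^tv_s\,ds$ is a cylindrical Wiener process on $[0,1]$.

### Step 1. Steer every starting point to $Z_1$

For $u\in\mathcal H$ put

$$(\mathcal Lu)_t=\int_0^tS_{t-s}Q^{1/2}u_s\,ds,\qquad Lu=(\mathcal Lu)_1 .$$

The Itô isometry gives $\mathcal Lu=\mathbb E[W(u)Z]$, and the right side is a Bochner integral in $C([0,1];E)$. Hence $\mathcal Lu\in C([0,1];E)$, and $\|\mathcal Lu\|_\infty\le\sigma\|u\|_2$ by Cauchy–Schwarz.

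Since $LL^*=Q_1$, the polar decomposition reads $L=Q_1^{1/2}U$, where $U$ is a partial isometry onto the closure of $\operatorname{im}Q_1^{1/2}$. The control $u^x=-U^*Q_1^{-1/2}S_1x$ therefore satisfies $Lu^x=-S_1x$ and $\|u^x\|_2\le a|x|$. So the Gaussian process $Y^x_t=S_tx+(\mathcal Lu^x)_t+Z_t$ satisfies

$$Y^x_1=Z_1,\qquad \|Y^x\|_\infty\le\|Z\|_\infty+\kappa|x| . \tag{3}$$

### Step 2. Reweight

Put $v^x=G(Y^x)-u^x$ and $D_x=\exp\big(W(v^x)-\frac12\|v^x\|_2^2\big)$. We claim that for Borel sets $\Gamma\subset E$,

$$P_1(x,\Gamma)=\mathbb E[D_x;\ Z_1\in\Gamma]. \tag{4}$$

Suppose first that $G$ is bounded and $F$ is globally Lipschitz. Under $D_x\mathbb P$, the process $\tilde W_t=W_t-\int_0^tv^x_s\,ds$ is a cylindrical Wiener process, and

$$Y^x_t=S_tx+\int_0^tS_{t-s}F(Y^x_s)\,ds+\int_0^tS_{t-s}Q^{1/2}d\tilde W_s .$$

By Picard iteration, the solution of this equation is a fixed continuous function of the stochastic convolution. Thus $Y^x$ has under $D_x\mathbb P$ the law of $X^x$.

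In general, apply this to $F\circ\pi_n$ and $G\circ\pi_n$, where $\pi_n$ is the radial retraction of $E$ onto the ball of radius $n$. By Gronwall's lemma, the truncation does not change the solution until its norm reaches $n$. Nor does it change $D_x$ on the event $\{\|Y^x\|_\infty<n\}$. Therefore

$$\mathbb P(X^x_1\in\Gamma,\ \|X^x\|_\infty<n)=\mathbb E[D_x;\ Z_1\in\Gamma,\ \|Y^x\|_\infty<n].$$

Monotone convergence gives (4). In particular $\mathbb ED_x=1$.

### Step 3. Apply Jensen's inequality

Let $|x|,|y|\le R$. By (3) and (H4),

$$\tfrac12\mathbb E\|v^x\|_2^2\le\|u^x\|_2^2+\mathbb E\|G(Y^x)\|_2^2\le h(R).$$

So $W(v^x)$ has mean zero and $\mathbb E\log D_x\ge-h(R)$. The same holds for $y$.

By (4), the measure $\lambda(\Gamma)=\mathbb E[D_x\wedge D_y;\ Z_1\in\Gamma]$ lies below both $P_1(x,\cdot)$ and $P_1(y,\cdot)$. Since $D_x\wedge D_y\ge D_xD_y/(D_x+D_y)$, two uses of Jensen's inequality give

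$$\log\lambda(E)\ \ge\ \mathbb E\log D_x+\mathbb E\log D_y-\mathbb E\log(D_x+D_y)\ \ge\ -2h(R)-\log2 . \tag{5}$$

Say that two probability measures *overlap by $\eta$* if some nonnegative measure of mass $\eta$ lies below both. Applying $P^*_{t-1}$ to $\lambda$, we conclude:

$$P_t(x,\cdot)\text{ and }P_t(y,\cdot)\text{ overlap by }\varepsilon(R)\quad\text{whenever }t\ge1\text{ and }|x|,|y|\le R. \tag{6}$$

### Step 4. Contract

Theorem 1 follows from (6) with $R=4b$ and the next lemma.

**Lemma.** *Assume (B), and let $b=\hat c+\frac12$. Let $T$ and $\varepsilon$ be any numbers with $k_0e^{-k_1T}\le\frac14$ and $0<\varepsilon\le\frac12$. Suppose that $P_T(x,\cdot)$ and $P_T(y,\cdot)$ overlap by $\varepsilon$ whenever $|x|,|y|\le4b$. Then there is a unique invariant probability measure, and (2) holds with $\omega=\varepsilon/(5T)$ and $M=4k_0b/\varepsilon$.*

*Proof.* Put $N=5b/(2\varepsilon)$ and $\theta=1-\varepsilon/5\ge\frac9{10}$. For measurable $f$ put

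$$[f]=\sup_{x,y}\frac{|f(x)-f(y)|}{N+|x|+|y|}.$$

Let $[f]\le1$, fix $x,y$, and write $s=|x|+|y|$. Suppose that $P_T(x,\cdot)$ and $P_T(y,\cdot)$ overlap by $\eta<1$. Subtract the common part from both measures. Then integrate $f(x')-f(y')$ against the product of the two remainders, divided by $1-\eta$. With (B), this gives

$$|P_Tf(x)-P_Tf(y)|\le(1-\eta)N+\tfrac14s+2b .$$

If $s\le4b$, take $\eta=\varepsilon$, so that $\eta N=\frac52b$. If $s>4b$, take $\eta=0$ and use $\frac52b\le\frac58s$. In both cases the right side is at most

$$N-\tfrac12b+\tfrac78s=\theta N+\tfrac78s\le\theta(N+s).$$

Thus $[P_Tf]\le\theta[f]$.

Now let $|f|\le V$. Since $2+2\hat c\le N$, condition (B) gives $[P_rf]\le k_0$ for all $r\ge0$. Hence

$$[P_tf]\le k_0\theta^{\lfloor t/T\rfloor}\le\tfrac{10}9k_0e^{-\omega t}.$$

Let $\rho$ be any probability measure with first moment at most $\hat c$. Since $1\le N+\hat c\le3b/\varepsilon$,

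$$|P_tf(x)-\rho(P_tf)|\le\tfrac{10}9k_0(N+\hat c+|x|)e^{-\omega t}\le MV(x)e^{-\omega t}. \tag{7}$$

Taking $x=0$ and $\rho=P_r(0,\cdot)$ shows that $P_t(0,\cdot)$ is Cauchy in total variation as $t\to\infty$. Its limit $\mu^*$ is invariant, because each $P_r^*$ is continuous in total variation. Testing against $|\cdot|\wedge n$ shows that $\mu^*$ has first moment at most $\hat c$.

Now (7) with $\rho=\mu^*$ is the first bound in (2), and integrating it against $\nu$ gives the second. Finally, $P_tf\to\mu^*(f)$ pointwise for bounded $f$, so uniqueness follows by dominated convergence. ∎

This completes the proof of Theorem 1.

## 4. The two companion theorems

### 4.1 Uniform ergodicity

Condition (6.3) of [GM] is the following. There are $d_1,d_2,d_3,\gamma,q>0$ such that for every $x\in\operatorname{dom}\tilde A$, some $x^*$ in the subdifferential $\partial|x|$ satisfies

$$x^*\big(\tilde Ax+F(x+y)\big)\le-d_1|x|^{1+\gamma}+d_2|y|^q+d_3\qquad(y\in E). \tag{D}$$

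The next result is [GM, Theorem 6.4], again with new constants and without (H3).

**Theorem 2.** *Assume (H1), (H2), (H4) and (D). Put*

$$\widehat M=(d_1\gamma)^{-1/\gamma}+d_3+\mathbb E\big(\|Z\|_\infty+d_2\|Z\|_\infty^q\big),\qquad \delta_0=\tfrac14\varepsilon(2\widehat M).$$

*Then there is a unique invariant probability measure $\mu^*$. For all $t\ge0$ and all probability measures $\nu$,*

$$\|P_t^*\nu-\mu^*\|_{\rm var}\le(1-\delta_0)^{t/2-1}\|\nu-\mu^*\|_{\rm var}.$$

*Proof.* We first show that $\mathbb E|X_1^x|\le\widehat M$ for all $x$, by the usual dissipativity argument (compare [GM01]).

Let $w=X^x-Z$ and, for large $n$, let $w^n=n(n-\tilde A)^{-1}w$. Then $w^n$ is $C^1$, and

$$\dot w^n=\tilde Aw^n+n(n-\tilde A)^{-1}F(X^x)=\tilde Aw^n+F(w^n+Z)+o(1)$$

uniformly on $[0,1]$ as $n\to\infty$. The left derivative of $|w^n_t|$ is at most $x^*(\dot w^n_t)$ for every $x^*\in\partial|w^n_t|$. Use (D), integrate, and let $n\to\infty$. With $C=d_2\|Z\|_\infty^q+d_3$, we obtain

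$$|w_1|-|w_r|\le\int_r^1\big(C-d_1|w_t|^{1+\gamma}\big)\,dt\qquad(0\le r\le1).$$

The function $\psi(t)=(d_1\gamma t)^{-1/\gamma}+Ct$ satisfies $\psi'\ge C-d_1\psi^{1+\gamma}$ and $\psi(0+)=\infty$. Suppose that $|w_1|>\psi(1)$, and let $r$ be the last time in $(0,1)$ at which $|w_r|=\psi(r)$. The display gives $|w_1|-|w_r|\le\psi(1)-\psi(r)$, a contradiction. So $|w_1|\le\psi(1)$, which proves the moment bound.

By Markov's inequality, each $P_1(x,\cdot)$ gives mass at least $\frac12$ to the ball of radius $2\widehat M$. Let $|f|\le1$. The difference $|P_1f(x')-P_1f(y')|$ is always at most $2$. By (6), it is at most $2-2\varepsilon(2\widehat M)$ when $x'$ and $y'$ lie in that ball. Integrating against $P_1(x,\cdot)\otimes P_1(y,\cdot)$ gives

$$|P_2f(x)-P_2f(y)|\le2(1-\delta_0)\qquad(x,y\in E).$$

Hence $P_2^*$ contracts the total variation distance between probability measures by the factor $1-\delta_0$. Its unique fixed point $\mu^*$ is fixed by every $P_t^*$, since these commute with $P_2^*$. Each $P_t^*$ is nonexpansive, and the bound follows. ∎

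### 4.2 The lower bound on the density

Theorems 1 and 2 did not need the density bound [GM, Theorem 5.3]. It too follows from (4), with one integration by parts in place of the bridge. Let $\mu_1$ be the law of $Z_1$.

**Theorem 3.** *Assume (H1)–(H4), and let $p=\max(2,2m)$. There are $c_1,c_2>0$ and a nonnegative $\Lambda\in L^1(\mu_1)$, depending on $F$ only through $K$ and $m$, such that for every $x\in E$,*

$$\frac{dP_1(x,\cdot)}{d\mu_1}(y)\ge c_1\exp\big(-c_2|x|^p-\Lambda(y)\big)\qquad\text{for }\mu_1\text{-a.e. }y. \tag{8}$$

*Proof.* By (4), the density $p_x$ exists and $p_x(Z_1)=\mathbb E[D_x\mid Z_1]$. Put $g=G(Y^x)$ and $g_*=\sup_{t\le1}|g_t|_H$. The conditional Jensen inequality gives

$$-\log p_x(Z_1)\le\mathbb E\big[W(u^x)-W(g)+g_*^2\,\big|\,Z_1\big]+a^2|x|^2. \tag{9}$$

We bound the two stochastic integrals using the following observation. Let $C:H\to\mathcal H$ be Hilbert–Schmidt and let $(e_j)$ be an orthonormal basis of $H$. Then $\xi_C=\sum_jW(Ce_j)e_j$ converges in $L^2(\Omega;H)$, and

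$$\mathbb E|\xi_C|_H^2=\|C\|_{\rm HS}^2,\qquad W(Ce)=\langle e,\xi_C\rangle\quad(e\in H).$$

If every $Ce$ is supported in $[t,1]$, the last identity extends to square-integrable $\mathcal F_t$-measurable $e$, by approximation with simple random variables.

*The term $W(u^x)$.* We have $\operatorname{im}S_{1/2}\subset\operatorname{im}Q_{1/2}^{1/2}\subset\operatorname{im}Q_1^{1/2}$, so $\Theta=Q_1^{-1/2}S_{1/2}$ is bounded. Hence $Q_1^{-1/2}S_1=\Theta Q_1^{1/2}\Theta$ is Hilbert–Schmidt, and so is $x\mapsto u^x$ as a map from $H$ to $\mathcal H$. Thus $W(u^x)=\langle x,\beta\rangle$ for a fixed $\beta\in L^2(\Omega;H)$.

*The term $W(g)$.* For $t<1$ let $L_tu=L(\mathbf 1_{[t,1]}u)$, so that $L_tL_t^*=Q_{1-t}$. By (H1) and the polar decomposition, as in Step 1, the operator $C_t=L_t^{-1}S_{1-t}Q^{1/2}$ is well defined. Its values are supported in $[t,1]$, and

$$LC_t=S_{1-t}Q^{1/2},\qquad\|C_t\|_{\rm HS}=\|Q_{1-t}^{-1/2}S_{1-t}Q^{1/2}\|_{\rm HS}.$$

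It is measurable in $t$, because $C_te=\lim_{\eta\downarrow0}L_t^*(\eta+Q_{1-t})^{-1}S_{1-t}Q^{1/2}e$ is a pointwise limit of continuous functions.

Take a jointly measurable version of $\alpha_t=\xi_{C_t}$. (This is the singular drift that appears in [GM].) Put $J=\int_0^1|\alpha_t|_H\,dt$. By (H3) and Minkowski's inequality, $\mathbb EJ^2<\infty$.

Fix $k\in H$ and let $\chi=e^{i\langle k,Z_1\rangle}=e^{iW(L^*k)}$. Up to a constant factor, $\chi$ is the terminal value of the bounded martingale defined by $d\mathcal E_t=i\mathcal E_t\langle(L^*k)_t,dW_t\rangle$ and $\mathcal E_0=1$. So the Itô isometry gives

$$\mathbb E[\chi W(v)]=i\,\mathbb E[\chi\langle k,Lv\rangle]$$

for every progressively measurable $v$ with $\mathbb E\|v\|_2^2<\infty$. Note that $Lg=\int_0^1LC_tg_t\,dt$. Apply the identity first to $v=g$, and then, for each fixed $t$, to $v=C_tg_t$:

$$\mathbb E[\chi W(g)]=i\int_0^1\mathbb E[\chi\langle k,LC_tg_t\rangle]\,dt=\mathbb E\Big[\chi\int_0^1\langle g_t,\alpha_t\rangle\,dt\Big].$$

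Fubini's theorem applies because $\mathbb E[g_*J]<\infty$. A finite signed measure on $H$ is determined by its Fourier transform, so

$$\mathbb E[W(g)\mid Z_1]=\mathbb E\Big[\int_0^1\langle g_t,\alpha_t\rangle\,dt\,\Big|\,Z_1\Big]\ge-\mathbb E[g_*J\mid Z_1].$$

*Conclusion.* Inserting both terms in (9) gives

$$-\log p_x(Z_1)\le\mathbb E\big[|\beta|_H^2+J^2+2g_*^2\,\big|\,Z_1\big]+|x|_H^2+a^2|x|^2 .$$

By (3), $2g_*^2\le4K^2\big(1+(2\|Z\|_\infty)^{2m}+(2\kappa|x|)^{2m}\big)$. Also $|x|_H\le\mathrm{const}\cdot|x|$, and both $|x|^2$ and $|x|^{2m}$ are at most $1+|x|^p$. Hence (8) holds with

$$\Lambda(Z_1)=\mathbb E\big[|\beta|_H^2+J^2+4K^2(2\|Z\|_\infty)^{2m}\,\big|\,Z_1\big].\qquad∎$$

## 5. Comparison with the original statement

### The constants of [GM] are recovered

The constants in [GM, Theorem 6.3] are built from a triple $(c_1,c_2,\Lambda)$ satisfying (8). Fix any such triple. As in [GM], take $R>4\hat c$, $r>4b$, and a time $T'\ge1$ with

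$$k_0e^{-k_1T'}\le\tfrac14,\qquad k_0re^{-k_1(T'-1)}+\hat c\le\tfrac12R,$$

and put

$$\delta=\tfrac12c_1e^{-c_2R^p}\int_{|y|<r}e^{-\Lambda(y)}\mu_1(dy).$$

Integrating (8) shows that $\delta\le\frac12$.

For $|x|<r$, condition (B) and Markov's inequality give $\mathbb P(|X^x_{T'-1}|\le R)\ge\frac12$. By (8), any two of the measures $P_{T'}(x,\cdot)$ with $|x|<r$ therefore overlap by $\delta$. The Lemma yields (2) with

$$\omega=\frac{\delta}{5T'},\qquad M=\frac{4k_0b}{\delta}.$$

The quantities defined in [GM, (6.22)] satisfy $\gamma_c\ge4b\delta^{-2}$, $\bar\xi\ge\delta^{-5}$ and $M_c\ge1+\bar\xi\gamma_c^4\ge1+\delta^{-13}$. So the constants in [GM, (6.25)] satisfy

$$\omega_{\rm GM}\le\frac1{T'(M_c-1)}\le\frac{\delta^{13}}{T'}\le\frac{\delta}{5T'},\qquad M_{\rm GM}\ge k_0\gamma_c\ge\frac{4k_0b}{\delta}.$$

Thus their Theorem 6.3 follows with its original constants as well. The better dependence on $\delta$ is due to the method of [HM].

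### Dropping (H3) enlarges the class of equations

Let $E=H=L^2((0,\pi)^d)$, and let $A$ be the Dirichlet Laplacian, with eigenvalues $-\lambda_n$. Let $Q=(-A)^{-\tau}$ with $\tau>d/2$, and let $F=Q^{1/2}G$ with $G$ bounded and Lipschitz.

The operator $Q$ is of trace class and $(S_t)$ is an exponentially stable contraction semigroup, so (H2), (H4) and (B) hold. The eigenvalues of $Q_t$ decay polynomially in $\lambda_n$ and those of $S_t$ decay exponentially, so (H1) holds. Theorem 1 therefore applies in every dimension.

On the other hand, for small $t$,

$$\|Q_t^{-1/2}S_tQ^{1/2}\|_{\rm HS}^2=\sum_n\frac{2\lambda_n}{e^{2\lambda_nt}-1}\ge\frac ct\,\#\{n:\lambda_n\le1/t\}\ge c'\,t^{-1-d/2}.$$

So (H3) fails for every $d\ge2$.
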